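\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}

\begin{document}
\title{A counting proof of the sharp growth condition for greedy lattice animals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baslingker, Spivak and Vir\'ag showed that a tail integral determines the growth
constant of greedy lattice animals with nonnegative i.i.d.\ weights, up to factors
depending on the dimension. We give a short proof of their theorem in all
dimensions $q\ge2$. For the upper bound, we apply one union bound to the sites of
weight above $t$ and integrate over $t$. The only link between different thresholds
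is a deterministic inequality, which bounds the bending of a polygon by its length.
We also give a short proof of the lower bound and recover the finite size estimates.
\end{abstract}

\section{Introduction and main results}

Fix $q\ge2$ and attach to the sites $v\in\Z^q$ independent copies $X_v$ of a
nonnegative random variable $X$. A lattice animal is a finite connected set
$\zeta\subset\Z^q$ that contains the origin. We study the growth of
\[
N(n)=\max_{|\zeta|=n}\ \sum_{v\in\zeta}X_v .
\]
Write $\mathbf 1=(1,\dots,1)$, and let $L(n)$ be the largest weight of an up-right
path from the origin to $(n-1)\mathbf 1$. Such a path is an animal with $q(n-1)+1$
sites, so
\begin{equation}\label{eq:LN}
L(\lceil n/q\rceil)\le N(n).
\end{equation}

\citet{CGGK} proved that $N(n)$ grows at most linearly when
$\E[X^q(\log^+X)^{q+\epsilon}]$ is finite for some $\epsilon>0$, and that linear
growth forces $\E X^q<\infty$. Under the former hypothesis, \citet{GK} obtained a
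constant $\mu$ with
\begin{equation}\label{eq:lln}
N(n)/n\to\mu\qquad\text{almost surely and in }L^1.
\end{equation}
\citet{Martin} relaxed the hypothesis to $\int_0^\infty\P(X>t)^{1/q}\,dt<\infty$,
and \citet{GGN} found planar examples with $\E X^2<\infty$ and superlinear growth.
The exact condition is the finiteness of
\[
J_q(X)=\int_0^\infty\phi(t)\,dt,\qquad
\phi(t)=\P(X>t)^{\frac2{q+1}}\,t^{\frac{q-1}{q+1}}.
\]
This was proved for $L(n)$ by \citet{BSVa} and for $N(n)$ by \citet{BSVb}. The
purpose of this note is to give a simpler proof of the latter result. Throughout,
$c$ and $C$ are positive constants that depend only on $q$ and may change from line
to line.

\begin{theorem}[\citealp{BSVb}]\label{thm:main}
For every $q\ge2$ and every nonnegative $X$,
\[
c\,J_q(X)^{\frac{q+1}{2q}}\le\liminf_{n\to\infty}\frac{\E N(n)}n
\le\sup_{n\ge1}\frac{\E N(n)}n\le C\,J_q(X)^{\frac{q+1}{2q}} .
\]
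In particular, $c\,J_q(X)^{\frac{q+1}{2q}}\le\mu\le C\,J_q(X)^{\frac{q+1}{2q}}$.
\end{theorem}

As in \citet{BSVb}, the existence of $\mu$ comes from \citet{Verges}, who proved
that \eqref{eq:lln} holds with a finite constant whenever
$\sup_n\E N(n)/n<\infty$. If $J_q(X)=\infty$, applying this to $X\wedge K$ and
letting $K\to\infty$ shows that $N(n)/n\to\mu=\infty$ almost surely. The proof of
the displayed inequalities uses none of the results quoted above.

\begin{remark}
The lower bound is proved with up-right paths. Hence the displayed inequalities
also hold for $L(n)$, and for the heaviest self-avoiding path with $n$ sites
started at the origin.
\end{remark}

Our estimates hold for every $n$, so they also give the finite size bounds with
little further work.

\begin{theorem}[\citealp{BSVb}]\label{thm:finite}
For $n\ge1$, put $K_n=\inf\{t\ge0:\P(X>t)\le n^{-q}\}$ and
\[
I_n=nJ_q(X\wedge K_n)^{\frac{q+1}{2q}}+n^q\,\E(X-K_n)_+ .
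\]
Then $\E L(n)$ and $\E N(n)$ both lie between $cI_n$ and $CI_n$.
\end{theorem}

For their upper bound, \citet{BSVb} move the weights to a Poisson process, truncate
them and round them to dyadic levels. They insert the levels one at a time and
follow a partition function whose temperature and correction term change at each
level. Our upper bound needs none of these steps. It returns to the method of
\citet{Martin} and \citet{GM}: bound the number $m$ of sites of weight above $t$ in
an animal, and integrate over $t$.

That method loses something because the best animal depends on $t$. We recover the
loss by asking how much the polygon through the $m$ sites bends. If each corner adds
about $t$ to the length, then each site is confined by its two predecessors to a
tube of length about $n/m$ and width about $\sqrt{tn/m}$. A union bound then gives
$m\lesssim n\phi(t)$, and $\phi$ is the integrand of $J_q$. If the corners are
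sharper, we charge the sites to the bending instead. The total charge over all $t$
is at most $Cn$, whatever the weights are.

The principle that length controls bending summed over scales comes from the
traveling salesman theorem of \citet{Jones}; see \citet{Schul} for a version with
triangle excesses. We prove the form we need by differentiating a penalized optimum,
a device used in chaining by \citet{vH}. Counts of nearly straight directed paths
appear in \citet{BT} and \citet{BSVa}. Our lower bound is not new in outline. It is
the multiscale construction of \citet{GGN} and \citet{BSVa}, and the latter paper
also supplies the choice of levels and the use of Dirichlet energy. We shorten it by
taking one point from each window, in place of solving an optimization problem at
each level, and by keeping the path directed with Markov's inequality.

\section{Routes and the upper bound}

Fix $n\ge1$, let $e_1$ be the first coordinate vector, and let $|\cdot|$ denote the
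Euclidean norm of a vector. A \emph{route} is a sequence
$\sigma=(v_{-1},v_0,v_1,\dots,v_m)$ of distinct points of $\Z^q$, with $m\ge0$, such
that
\[
v_{-1}=2ne_1,\qquad v_0=ne_1,\qquad
\ell(\sigma):=\sum_{i=0}^m|v_i-v_{i-1}|\le4n .
\]
We call $v_1,\dots,v_m$ its \emph{stops}. The two fixed points only serve to give
each stop two predecessors. Deleting stops from a route $\pi$ leaves a route
$\sigma$, and we then write $\sigma\subset\pi$. For $t>0$, the \emph{bending} of
$\sigma$ at scale $t$ is
\[
B_t(\sigma)=\sum_{i=1}^m\log^+\frac{\delta_i}t,\qquad
\delta_i=|v_{i-1}-v_{i-2}|+|v_i-v_{i-1}|-|v_i-v_{i-2}| .
\]
We need two deterministic lemmas, whose proofs are at the end of the section.

\begin{lemma}\label{lem:bend}
Every route $\pi$ satisfies
$\displaystyle\int_0^\infty\max_{\sigma\subset\pi}B_t(\sigma)\,dt\le6\,\ell(\pi)$.
\end{lemma}

\begin{lemma}\label{lem:count}
There is a constant $A=A(q)$ such that, for all $t\ge1$ and $m\ge1$, the number of
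routes $\sigma$ with $m$ stops and $B_t(\sigma)\le m$ is at most
\[
t^{m(q-1)/2}\,(An/m)^{m(q+1)/2}.
\]
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
For $t\ge1$, let $U_t$ be the largest $m\ge0$ for which some route $\sigma$ has $m$
stops, all of weight above $t$, and $B_t(\sigma)\le m$. Put $x=An\phi(t)$. Any $m$
given sites all have weight above $t$ with probability $\P(X>t)^m$. So
Lemma~\ref{lem:count} and a union bound give $\P(U_t=m)\le(x/m)^{m(q+1)/2}$ for
$m\ge1$. Therefore
\begin{equation}\label{eq:U}
\E U_t\le2x+\sum_{m>2x}m\Bigl(\frac xm\Bigr)^m
\le2x+x\sum_{m\ge1}2^{1-m}=4An\phi(t).
\end{equation}

Let $\zeta$ be an animal with $n$ sites. It contains neither $ne_1$ nor $2ne_1$. A
depth-first search of $\zeta$ from the origin takes at most $2(n-1)$ steps. Hence
the sites of $\zeta$, in order of discovery, are the stops of a route $\pi$. Let
$\sigma_t\subset\pi$ keep the stops of weight above $t$, and let $m_t$ be their
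number. For $t\ge1$, either $m_t<B_t(\sigma_t)$, or else $m_t\le U_t$ by the
definition of $U_t$. By Lemma~\ref{lem:bend},
\[
\sum_{v\in\zeta}X_v=\int_0^\infty m_t\,dt
\le n+\int_1^\infty\bigl(B_t(\sigma_t)+U_t\bigr)\,dt
\le25n+\int_1^\infty U_t\,dt .
\]
The right side does not depend on $\zeta$, so \eqref{eq:U} yields
\[
\E N(n)\le n\bigl(25+4AJ_q(X)\bigr).
\]
This is the claim when $J_q(X)=1$. The case $0<J_q(X)<\infty$ follows by scaling,
since $J_q(\lambda X)=\lambda^{2q/(q+1)}J_q(X)$. The remaining cases are trivial.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bend}]
For a set $Q$ of points of $\pi$, let $\ell(Q)$ be the length of the polygon that
visits them in the order of $\pi$, with $\ell(\emptyset)=0$. For $s\ge0$, let $Q_s$
attain
\[
F(s)=\max_Q\Bigl(\ell(Q)-\frac s3\,|Q|\Bigr).
\]
As a maximum of finitely many affine functions, $F$ has derivative $-|Q_s|/3$ at all
but finitely many $s$. Since $F(0)=\ell(\pi)$ and $F\ge0$,
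\begin{equation}\label{eq:Q}
\int_0^\infty|Q_s|\,ds\le3\,\ell(\pi).
\end{equation}

Take $\sigma=(v_{-1},\dots,v_m)\subset\pi$ and suppose that $\delta_i>s$. We claim
that some point of $Q_s$ lies strictly between $v_{i-2}$ and $v_i$ in the order of
$\pi$. If not, add $v_{i-2}$ and $v_i$ to $Q_s$. This does not shorten the polygon,
and these two points are now consecutive. Adding $v_{i-1}$ then lengthens it by
$\delta_i>s$. The three additions cost at most $s$, which contradicts the choice of
$Q_s$.

A given point lies strictly between $v_{i-2}$ and $v_i$ for at most two values of
$i$. Hence $\#\{i:\delta_i>s\}\le2|Q_s|$, and
\[
B_t(\sigma)=\int_t^\infty\#\{i:\delta_i>s\}\,\frac{ds}s
\le2\int_t^\infty|Q_s|\,\frac{ds}s .
\]
The right side does not depend on $\sigma$, and its integral over $t>0$ equals
$2\int_0^\infty|Q_s|\,ds$. Now apply \eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
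Write $z_i=v_i-v_{i-1}$, and record the integers
\[
r_i=\lfloor|z_i|\rfloor\ge1\quad(0\le i\le m),\qquad
b_i=\lceil\log^+(\delta_i/t)\rceil\ge0\quad(1\le i\le m).
\]
They satisfy $r_0=n$, $\sum r_i\le4n$ and $\sum b_i\le2m$. So there are at most
$\binom{4n}m\binom{3m}m\le(Cn/m)^m$ possible records. We fix one and choose
$z_1,\dots,z_m$ in turn.

Any two nonzero vectors $y,z$ satisfy
\[
|y||z|\,\Bigl|\frac z{|z|}-\frac y{|y|}\Bigr|^2=(|y|+|z|)^2-|y+z|^2
\le2(|y|+|z|)\bigl(|y|+|z|-|y+z|\bigr).
\]
Take $y=z_{i-1}$ and $z=z_i$, so that the last factor is $\delta_i\le te^{b_i}$.
Multiplying by $|z_i|/|z_{i-1}|$ and using $r_j\le|z_j|\le2r_j$, we get
\[
\Bigl|z_i-|z_i|\frac{z_{i-1}}{|z_{i-1}|}\Bigr|^2\le\rho_i^2,
\qquad\text{where}\quad
\rho_i^2=8te^{b_i}(r_{i-1}+r_i)\frac{r_i}{r_{i-1}}\ge1 .
\]
Thus, given $z_{i-1}$, the step $z_i$ lies in the shell $r_i\le|z|<r_i+1$ and in a
known ball of radius $\rho_i+1$. This leaves at most $C\rho_i^{q-1}$ lattice points.
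Indeed, the unit cubes around these points lie in a shell of thickness $C$ and in a
ball of radius $C\rho_i$, and any sphere meets that ball in area at most
$C\rho_i^{q-1}$.

In the product of the $\rho_i^2$, the ratios $r_i/r_{i-1}$ telescope to
$r_m/r_0\le4$. The numbers $r_{i-1}+r_i$ have sum at most $8n$, so the AM--GM
inequality gives
\[
\prod_{i=1}^m\rho_i^2\le4\,(8t)^me^{2m}(8n/m)^m\le(Ctn/m)^m .
\]
Each record therefore comes from at most $(Ctn/m)^{m(q-1)/2}$ routes. Multiplying by
the number of records proves the lemma.
\end{proof}

\section{Proof of the lower bound}

We deduce the lower bound from the following estimate for bounded weights.

\begin{lemma}\label{lem:lower}
If $0\le X\le K$, then $\E L(n)\ge cnJ_q(X)^{\frac{q+1}{2q}}-CK$ for all $n\ge1$.
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
By \eqref{eq:LN} and Lemma~\ref{lem:lower} applied to $X\wedge K$, we have
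$\liminf_n\E N(n)/n\ge cJ_q(X\wedge K)^{\frac{q+1}{2q}}$. Let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
\textbf{Levels.} We may assume that $J_q(X)>0$. Since $u\mapsto u^{2/(q+1)}$ is
subadditive,
\begin{align*}
J_q(X)&\le\sum_{j\in\Z}\P(8^j\le X<8^{j+1})^{\frac2{q+1}}
\int_0^{8^{j+1}}t^{\frac{q-1}{q+1}}\,dt\\
&\le C\sum_{j\in\Z}\bigl(8^{jq}\,\P(8^j\le X<8^{j+1})\bigr)^{\frac2{q+1}} .
\end{align*}
Keep finitely many nonzero terms of the last series, with sum at least $cJ_q(X)$.
Rescale $X$, $K$ and the levels $8^j$ by a common factor, so that this sum becomes
$1$. Now $J_q(X)\le C$, and we have finitely many levels $K\ge w_1>w_2>\cdots$ with
$w_{k+1}\le w_k/8$ and
\[
p_k:=\P(w_k\le X<8w_k)>0,\qquad
\varepsilon_k:=(p_kw_k^q)^{\frac2{q+1}},\qquad\sum_k\varepsilon_k=1 .
\]
It remains to show that $\E L(n)\ge cn-CK$. Put $h_k=w_k/\varepsilon_k$ and
$m_k=n/(3h_k)$. Then
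\begin{equation}\label{eq:scales}
p_kh_k^q\varepsilon_k^{(q-1)/2}=1,\qquad\sum_kw_km_k=\frac n3,
\end{equation}
and the first identity implies $h_k\ge1$.

Let $\Pi_k$ be independent Poisson processes on $\R^q$ with intensities $p_k$, and
give the points of $\Pi_k$ weight $w_k$. Let $Y_v$ be the largest weight in the cube
$v+[0,1)^q$, or $0$ if the cube is empty. The $Y_v$ are i.i.d.\ and
$\P(Y_v\ge w_k)\le p_1+\dots+p_k\le\P(X\ge w_k)$. So $X$ stochastically dominates
$Y_v$, and it suffices to bound $\E L(n)$ for the weights $Y_v$.

\medskip\noindent
\textbf{Construction.} Let $H$ be the hyperplane orthogonal to $\mathbf 1$. We build
a curve $s\mapsto s\mathbf 1+f(s)$, where $f:[0,n]\to H$ is continuous and is affine
between finitely many knots. Start with $f=0$ and no knots.

At stage $k=1,2,\dots$, take $\lfloor m_k\rfloor$ disjoint open intervals of length
$3h_k$ in $[0,n]$. Call such an interval \emph{free} if it contains no knot and
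$|f'|\le1/2$ on it. The \emph{window} of a free interval is
\[
\bigl\{s\mathbf 1+f(s)+y:\ s\text{ in its middle third},\ y\in H,\
|y|\le h_k\sqrt{\varepsilon_k}/4\bigr\}.
\]
By \eqref{eq:scales}, the window has volume $c_0/p_k$ with $c_0=c_0(q)>0$. Given the
earlier stages, it therefore meets $\Pi_k$ with probability $1-e^{-c_0}$. Whenever
it does, select the point $s\mathbf 1+f(s)+y$ of $\Pi_k$ in it with the smallest
$s$. Add to $f$ the tent function that equals $y$ at $s$ and vanishes outside the
interval. Declare $s$ and the two endpoints to be knots.

The tents have slope at most $\sqrt{\varepsilon_k}/4\le1/4$, so $|f'|\le3/4$
throughout. Each coordinate of the final curve thus increases strictly from $0$ to
$n$. The curve passes through all selected points, because later tents vanish at
knots. The parameter $s$ of a selected point is the mean of its coordinates, and it
is at distance at least $h_k\ge1$ from all parameters selected before it. So the
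selected points lie in distinct unit cubes, whose lower corners lie on one up-right
path from the origin to $(n-1)\mathbf 1$. Hence $L(n)$ is at least the total
selected weight.

\medskip\noindent
\textbf{Counting free intervals.} On a free interval $f'$ is constant, while the
derivative of the tent has integral zero. The two are orthogonal, so stage $k$ adds
at most $n\varepsilon_k/16$ to $\int_0^n|f'|^2$. This integral therefore never
exceeds $n/16$, and the set where $|f'|>1/2$ always has measure at most $n/4$.

At stage $k$, at most $3\sum_{j<k}m_j$ intervals contain a knot. Among the others,
at most $m_k/4$ have $|f'|>1/2$. Using $\sum_{k>j}w_k\le w_j/7$ and
\eqref{eq:scales}, we conclude that
\[
\frac{\E L(n)}{1-e^{-c_0}}
\ge\sum_kw_k\Bigl(\frac34m_k-1-3\sum_{j<k}m_j\Bigr)
\ge\Bigl(\frac34-\frac37\Bigr)\frac n3-2K.\qedhere
\]
\end{proof}

\section{Proof of finite size bounds}

The deduction follows \citet{BSVb}, except that Lemma~\ref{lem:lower} removes the
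need for a concentration inequality.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Both $L(n)$ and $N(n)$ are at most $N(qn)$, which depends on at most $(2qn)^q$
sites. Split each weight as $(X_v\wedge K_n)+(X_v-K_n)_+$. Apply
Theorem~\ref{thm:main} to the first part, and sum the second part over all these
sites. This gives $\E N(qn)\le CI_n$.

For the lower bounds, $L(n)$ is at least the largest weight in $\{0,\dots,n-1\}^q$.
That weight exceeds $t$ with probability at least $\frac12\min\{1,n^q\P(X>t)\}$.
Integrating over $t$,
\[
2\,\E L(n)\ge K_n+n^q\,\E(X-K_n)_+ .
\]
Together with Lemma~\ref{lem:lower} for $X\wedge K_n$, this gives
$I_n\le C\,\E L(n)$. Finally, cover $\{0,\dots,n-1\}^q$ by $q^q$ boxes of side
$\lceil n/q\rceil$. In each box, an up-right path collects at most the
corner-to-corner passage time. By \eqref{eq:LN}, it follows that
$\E L(n)\le q^q\,\E N(n)$.
\end{proof}

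\paragraph{AI assistance.}
This note was written by an AI system.

\end{document}
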